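# Rank one and uniqueness of the measure of maximal entropy for visibility manifolds without conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed manifold without conjugate points whose universal cover is a visibility manifold. Mamani and Ruggiero proved that the geodesic flow has a unique measure of maximal entropy if there is an entropy gap, or if the Green bundles are continuous and there is a hyperbolic closed geodesic. We show in every dimension that continuity alone implies both the entropy gap and the existence of hyperbolic closed geodesics. Moreover, continuity is needed only near one class of bi-asymptotic geodesics, and only almost everywhere for invariant measures.

## 1. Introduction

Throughout, $M=X/\Gamma$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ without conjugate points, and its universal cover $X$ is a visibility manifold. The geodesic flow on $SM$ or $SX$ is $\phi_t$, and $h$ is its topological entropy on $SM$. Measures on $SM$ are invariant Borel probability measures. We abbreviate "measure of maximal entropy" to MME.

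The *strip* $I(v)$ of $v\in SX$ is the intersection of the stable and unstable horospherical leaves of $v$. It contains one vector from each geodesic bi-asymptotic to that of $v$. Strips in $SM$ are the projections of these. The *expansive set* is $\mathcal R_0=\{v:I(v)=\{v\}\}$. The Green bundles are $G^s$ and $G^u$, and $\mathcal D$ is the invariant set of vectors at which at least one of them is discontinuous.

### Known results

For surfaces the MME is always unique, by Climenhaga, Knieper and War [CKW]. In higher dimensions, without a convexity assumption such as the absence of focal points, the best results are the following.

* Mamani and Ruggiero [MR, Theorem 1.2], extending [CKW], prove uniqueness under the *entropy gap*
$$\sup\{h_\mu:\mu(\mathcal R_0)=0\}<h.$$
* Knieper [K2] (for residually finite $\Gamma$) and Mamani [Ma] assume instead that every MME gives positive measure to $\mathcal R_0$. Knieper also proves uniqueness when $\Gamma$ is residually finite, $\mathcal R_0$ has interior, and the flow is entropy expansive at a large scale.
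* Mamani and Ruggiero [MR, Theorems 1.3 and 1.4] obtain uniqueness, full support and density of hyperbolic closed geodesics when $\mathcal D=\emptyset$ **and there is a hyperbolic closed geodesic**. Under the same two hypotheses, Wu [W] proves the Bernoulli property and Margulis asymptotics, and [W] and [Ma] treat equilibrium states.

Each of these results assumes some expansivity or hyperbolicity of the flow.

### New results

Our hypothesis concerns only regularity.

> **(G)** There is an open set $\mathcal N\subset SM$ containing one entire strip such that $\mu(\mathcal N\cap\mathcal D)=0$ for every invariant measure $\mu$.

Condition (G) holds if the Green bundles are continuous near one strip. It also holds if stable Jacobi fields grow subexponentially (Lemma 4.2), meaning that for every $\varepsilon>0$ there is $C_\varepsilon$ with
$$|J(t)|\le C_\varepsilon e^{\varepsilon t}|J(0)|\qquad(J\in G^s,\ t\ge0).\tag{1}$$

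**Theorem A.** *Assume (G).*

1. *There is an open dense invariant set $\mathcal R\subset\mathcal R_0$ on which $G^s\cap G^u=0$. Vectors tangent to hyperbolic closed geodesics are dense in $SM$.*
2. *The flow on $SM\setminus\mathcal R$ has topological entropy less than $h$. In particular, the entropy gap holds.*
3. *The MME is unique, fully supported and hyperbolic.*

*Furthermore, (G) holds if and only if the Green bundles are continuous and transverse at some vector.*

Continuity of the Green bundles implies divergence of geodesic rays [EO]. Together with Gromov hyperbolicity this gives visibility [Ru] (see also [K2, §2]). We therefore obtain:

**Corollary.** *Every closed manifold of dimension at least two without conjugate points, with continuous Green bundles and Gromov hyperbolic fundamental group, satisfies conclusions 1–3.*

Thus the hypothesis of a hyperbolic closed geodesic can be deleted from all the results of [MR], [W] and [Ma] in the third item above.

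The uniqueness step uses the following criterion, which does not require (G). Let $\nu$ be a Patterson–Sullivan measure on $\partial X$, and let $\mathcal E$ be the set of pairs of boundary points joined by exactly one geodesic.

**Theorem B.** *If $(\nu\otimes\nu)(\mathcal E)>0$, then the MME is unique and its support is $\overline{\mathcal R_0}$. This hypothesis holds if some MME gives positive measure to $\mathcal R_0$, and it holds if $\mathcal R_0$ has nonempty interior.*

Theorem B contains [MR, Theorem 1.2] and both uniqueness assertions of [K2]. It is close to the criterion in [Ma], and the main novelty of this paper is Theorem A. We do not settle whether the MME is unique when (G) fails.

The idea of the proof of Theorem A is as follows. If the Green bundles were nowhere transverse, there would be partially hyperbolic sets with zero central exponents and unstable leaves of dimension less than $n-1$. Such a leaf cannot reach every point of $\partial X\cong S^{n-1}$. We construct a system with $q+1$ symbols in which each unstable leaf sees at most $q$ symbols at each step. This contradicts the theorem of Ledrappier and Young that unstable leaves carry all the entropy.

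## 2. Preliminaries

We identify subsets of $SM$ with their preimages in $SX$. Compactness of a flow-invariant set always refers to $SM$. We write $\pi$ for the foot-point map, $c_v$ for the geodesic of $v$, and $v^\pm$ for its endpoints.

### 2.1. Geometry

We use the following facts from [E1], [Ru] and [CKW].

* $X$ is Gromov hyperbolic and $\partial X\cong S^{n-1}$.
* For $x\in X$ and $z\in(X\cup\partial X)\setminus\{x\}$, there is a unique unit vector $V(x,z)$ at $x$ pointing to $z$. The map $V$ is continuous.
* The Busemann function $b_\xi$, normalized at a base point $o$, is $C^1$, depends continuously on $\xi$, and has gradient $-V(\cdot,\xi)$.
* The flow on $SM$ is topologically transitive.

We also use that strips are connected [RR]. From hyperbolic geometry [CDP] we use fellow travelling, the Morse lemma, the local-to-global principle for quasi-geodesics, minimality of $\Gamma$ on $\partial X$, and density of the endpoint pairs of axes.

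By the triangle inequality, $b_{v^-}+b_{v^+}$ attains its minimum along every geodesic from $v^-$ to $v^+$. Hence
$$I(v)=\{w:w^\pm=v^\pm,\ b_{v^+}(\pi w)=b_{v^+}(\pi v)\},$$
and $b_{v^+}$ may be replaced here by $b_{v^-}$.

Strips have uniformly bounded diameter and form a closed equivalence relation. So $\{v:I(v)\subset\mathcal N\}$ is open whenever $\mathcal N$ is open. Geodesics whose endpoints tend to $(v^-,v^+)$ subconverge to a geodesic through $I(v)$. Call a set *saturated* if it is a union of strips. It follows that every nonempty open, invariant, saturated set contains a periodic vector, and that every vector of $\mathcal R_0$ is a limit of periodic vectors.

### 2.2. Green bundles

Let $\mathcal X$ be the generator of the flow. Write $T_vSX=\mathcal J(v)\oplus\mathbb R\mathcal X$, where $\mathcal J(v)$ is the space of perpendicular Jacobi fields. It carries the invariant symplectic form
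$$\omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle.$$

Let $S_T(v)$ and $U_T(v)$ be the symmetric operators $J(0)\mapsto J'(0)$ on $v^\perp$ given by the fields vanishing at $T$ and at $-T$, respectively. They are continuous in $v$. As $T\to\infty$, we have $S_T\uparrow S$ and $U_T\downarrow U$, where $S\le U$ are uniformly bounded. The graphs of $S$ and $U$ are the invariant Lagrangian bundles $G^s$ and $G^u$. A perpendicular Jacobi field bounded for $t\ge0$ lies in $G^s$, and one bounded for $t\le0$ lies in $G^u$. See [E2] for these facts.

For an ergodic measure, let $\mathcal J=E^-\oplus E^0\oplus E^+$ be the Oseledets splitting by sign of the exponent. The measure is *hyperbolic* if $E^0=0$. The form $\omega$ pairs $E^+$ nondegenerately with $E^-$, and $(E^\pm)^\omega=E^\pm\oplus E^0$. Therefore, almost everywhere,
$$E^-\subset G^s\subset E^-\oplus E^0,\qquad E^+\subset G^u\subset E^+\oplus E^0.\tag{2}$$

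### 2.3. Unstable sets

For any $v$ in $SM$ or $SX$, put
$$W^u(v)=\Big\{w:\limsup_{t\to\infty}\tfrac1t\log d(\phi_{-t}v,\phi_{-t}w)<0\Big\},$$
and define $W^s(v)$ symmetrically. The sets in $SX$ project bijectively onto those in $SM$. In $SX$, every $w\in W^u(v)$ satisfies $w^-=v^-$ and $b_{v^-}(\pi w)=b_{v^-}(\pi v)$. By Pesin theory, for almost every $v$ the sets $W^u(v)$ and $W^s(v)$ are smooth immersed manifolds tangent at $v$ to $E^+$ and $E^-$.

We use the following theorem of Ledrappier and Young [LY, §3.1 and Corollary 5.3], which allows zero exponents.

> **(LY)** Let $\mu$ be ergodic for a $C^2$ diffeomorphism $f$ of a closed manifold, with a positive exponent. There is a measurable partition $\zeta$, almost every atom of which is a bounded subset of an unstable manifold, such that $f^{-1}\zeta$ refines $\zeta$ and $h_\mu(f)=H_\mu(f^{-1}\zeta\mid\zeta)$.

## 3. Entropy can be computed at large scale

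This section does not use (G).

**Lemma 3.1.** *Let $\mu$ be ergodic. For almost every $v$, lifted to $SX$, the only $w\in W^u(v)$ with $w^+=v^+$ is $v$.*

*Proof.* Any such $w$ lies in $I(v)$. We first show that $v$ is isolated in $W^u(v)\cap I(v)$ for the leaf topology.

Let $b=b_{v^+}-b_{v^+}(\pi v)$. For $w\in W^u_{\rm loc}(v)$ and $u\in W^s_{\rm loc}(v)$, put $d_T(w,u)=d(c_u(-T),\pi w)$. Since $b(c_u(-T))=T$,
$$b(\pi w)\ge T-d_T(w,u).\tag{3}$$

Take curves $w_s$ and $u_s$ through $v$ in these manifolds, with tangent vectors $J_1\in E^+$ and $J_2\in E^-$. Put $x=J_1(0)$ and $y=J_2(0)$. The curves $\pi w_s$ and $c_{u_s}(-T)$ lie in horospheres, so they are perpendicular to $w_s$ and $\phi_{-T}u_s$ respectively. Let $e_0(s)$ and $e_1(s)$ be the initial and final unit tangents of the segment from $c_{u_s}(-T)$ to $\pi w_s$. The first variation formula gives
$$\tfrac d{ds}d_T(w_s,u_s)=\langle e_1-w_s,\partial_s\pi w_s\rangle-\langle e_0-\phi_{-T}u_s,\partial_sc_{u_s}(-T)\rangle .$$
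Thus $(v,v)$ is a critical point of $d_T$, with value $T$.

Let $Y$ be the Jacobi field with $Y(-T)=J_2(-T)$ and $Y(0)=x$. The Hessian of $d_T$ in the direction $(J_1,J_2)$ is
$$\langle(Y-J_1)'(0),x\rangle-\langle(Y-J_2)'(-T),J_2(-T)\rangle .$$
The field $Y-J_2$ vanishes at $-T$. So $Y'(0)=Sy+U_T(x-y)$, and the second inner product equals $\omega(Y-J_2,J_2)$, which we may evaluate at time $0$. The Hessian therefore equals
$$\langle(U_T-S)(x-y),x-y\rangle-\langle(U-S)x,x\rangle .$$
As $T\to\infty$, this tends to $\langle(U-S)y,y\rangle-2\omega(J_1,J_2)$. Given $J_1\neq0$, choose $J_2$ with $\omega(J_1,J_2)>0$, scale it down, and then take $T$ large. The Hessian is then negative.

Now suppose $w_j\to v$ in $W^u_{\rm loc}(v)\setminus\{v\}$ with limiting direction $J_1$. Taylor's formula provides $u_j$ with $d_T(w_j,u_j)<T$ for large $j$. By (3), $w_j\notin I(v)$. So $v$ is isolated.

Let $\rho(v)\in(0,\infty]$ be the leaf distance from $v$ to the rest of $W^u(v)\cap I(v)$. If $\rho(v)<\infty$, then $\rho(\phi_{-t}v)\to0$. By Poincaré recurrence, $\rho=\infty$ almost everywhere. ∎

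Fix a bounded Borel fundamental domain $D\subset X$ containing $o$. For $v\in SM$, let $\tilde v$ be its lift based in $D$, and define $\gamma_t(v)\in\Gamma$ by $c_{\tilde v}(t)\in\gamma_t(v)D$. Let $\alpha_T$ be the finite partition of $SM$ by the value of $\gamma_T$. For $A\subset SX$, let $n_t(A)$ be the number of translates of $D$ that meet $\pi\phi_tA$.

The next proposition plays the role that the vanishing of the entropy of strips plays in [MR].

**Proposition 3.2.** *Let $\mu$ be ergodic.*

*(a) For all but countably many $T>0$, we have $h_\mu(\phi_T,\alpha_T)=Th_\mu$.*

*(b) Let $\mu(\Lambda)=1$ and $\beta\ge0$. Suppose that $\limsup_{t\to\infty}\frac1t\log n_t(A)\le\beta$ for every bounded $A\subset SX$ that lies in $\Lambda$ and in a single unstable set. Then $h_\mu\le\beta$.*

*Proof.* We may assume $h_\mu>0$, so that there is a positive exponent by Ruelle's inequality. For all but countably many $T$, the map $f=\phi_T$ is ergodic. Take $\zeta$ from (LY). Put $\alpha_i^j=\bigvee_{l=i}^jf^{-l}\alpha_T$ and $\mathcal A=\alpha_{-\infty}^\infty$.

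The invariant partition $\mathcal A$ determines $\tilde v^+$. If an atom of $\zeta\vee\mathcal A$ is lifted to a single unstable leaf in $SX$, its forward endpoints therefore lie in one $\Gamma$-orbit. By Lemma 3.1, the atoms are countable after removing a null set. Hence almost every point has positive conditional mass in its atom.

Let $\iota\ge0$ be the conditional information function of $f^{-1}\zeta$ given $\zeta\vee\mathcal A$. The sum $\sum_{j<m}\iota\circ f^j$ is the conditional information of $f^{-m}\zeta$ given $\zeta\vee\mathcal A$. It is at most minus the logarithm of the conditional mass of the point, so it is bounded in $m$ almost everywhere. The ergodic theorem gives $\iota=0$.

Given $\varepsilon>0$, martingale convergence now provides $l$ with $H(f^{-1}\zeta\mid\zeta\vee\alpha_{-l}^l)<\varepsilon$. Then
$$\begin{aligned}
mTh_\mu=H(f^{-m}\zeta\mid\zeta)
&\le H(\alpha_{-l}^{m-1+l}\mid\zeta)+\sum_{j=0}^{m-1}H\big(f^{-j-1}\zeta\mid f^{-j}\zeta\vee\alpha_{j-l}^{j+l}\big)\\
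&\le H(\alpha_0^{m-1}\mid\zeta)+2l\log\#\alpha_T+m\varepsilon .
\end{aligned}$$
Consequently
$$Th_\mu\le\liminf_{m\to\infty}\tfrac1mH(\alpha_0^{m-1}\mid\zeta).\tag{4}$$
This proves (a), since the opposite inequality is automatic.

For (b), let $A$ be a bounded lift, in one leaf, of the intersection of $\Lambda$ with an atom of $\zeta$. The $\alpha_0^{m-1}$-name of $w\in A$ is determined by the translates of $D$ containing $c_w(jT)$ for $0\le j\le m$. Given the first and last translates, fellow travelling leaves at most $C$ choices for each of the others, where $C$ depends only on $X$ and $D$. So $A$ has at most $n_0(A)\,n_{mT}(A)\,C^m$ names. It also has at most $(\#\alpha_T)^m$ names, so the reverse Fatou lemma applies to (4). We get $Th_\mu\le T\beta+\log C$. Let $T\to\infty$. ∎

## 4. Limits of Green bundles

If $w_j\ne w_j'$ both tend to $v$, a *limit chord* is a limit of normalized differences $w_j'-w_j$ in a chart at $v$.

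**Lemma 4.1.** *Let $v\in SX\setminus\mathcal D$.*

*(a) If $w_j\ne w_j'$ tend to $v$ and $w_j^+=w_j'^+$, then every limit chord lies in $G^s(v)\oplus\mathbb R\mathcal X$. The same holds for backward endpoints and $G^u$.*

*(b) If $G^s(v)\cap G^u(v)=0$, then $v$ is an interior point of $\mathcal R_0$.*

*Proof.* (a) For $t\ge T$ we have $S_T(u)\le S_t(u)\le S(u)$. Both $S_T$ and $S$ are continuous at $v$, and $S_T(v)\to S(v)$. Hence $S_t(u)\to S(v)$ as $(u,t)\to(v,\infty)$.

For $z\in X$, the covariant derivative of $V(\cdot,z)$ at $x$ is $S_{d(x,z)}(V(x,z))$ on $V(x,z)^\perp$ and zero on $V(x,z)$. So, as $(x,z)\to(\pi v,v^+)$, the differential of the section $V(\cdot,z)$ tends to a linear map $L$ with image $G^s(v)\oplus\mathbb R\mathcal X$. For any $\varepsilon>0$, the mean value theorem gives, in charts,
$$|V(x',z)-V(x,z)-L(x'-x)|\le\varepsilon|x'-x|$$
for $x,x'$ near $\pi v$ and $z\in X$ near $v^+$. By continuity this also holds for $z\in\partial X$ near $v^+$. Take $x=\pi w_j$, $x'=\pi w_j'$ and $z=w_j^+$.

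(b) Suppose $w_j\to v$ and $I(w_j)\neq\{w_j\}$. Since strips are connected, there are $w_j'\in I(w_j)\setminus\{w_j\}$ tending to $v$. By (a), any limit chord is a nonzero multiple of $\mathcal X$. But $\pi w_j$ and $\pi w_j'$ lie on one level set of $b_{w_j^+}$, so the chord projects into $v^\perp$. This is a contradiction. ∎

Let $\mathcal P$ be the closure of $\{(v,G^s(v),G^u(v)):v\in SM\}$ in the bundle of pairs of Lagrangian subspaces of $\mathcal J$. It is compact and invariant. For $p=(v,L^s,L^u)\in\mathcal P$, the spaces $L^s$ and $L^u$ are graphs of symmetric operators $S_p$ and $U_p$. Passing to the limit in $S_T\le S\le U\le U_T$ gives
$$S(v)\le S_p\le U_p\le U(v).\tag{5}$$
There is exactly one $p$ over $v$ if and only if $v\notin\mathcal D$. Define
$$r(v)=\min\{\operatorname{rank}(U_p-S_p):p\in\mathcal P\text{ over }v\}\in\{0,\dots,n-1\}.$$
The function $r$ is invariant, and each set $\{r\le k\}$ is closed.

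For $J\in L^u$, let $Q(t)=\langle(U_p-S_p)J,J\rangle$, evaluated along the orbit of $p$. Both operators solve the Riccati equation, so $(U_p-S_p)'=S_p^2-U_p^2$. Together with $J'=U_pJ$, this gives the classical monotonicity formula
$$Q'=|(U_p-S_p)J|^2.\tag{6}$$
In particular, $Q'\ge\lambda Q$ whenever all positive eigenvalues of $U_p-S_p$ are at least $\lambda$.

**Lemma 4.2.** *Let $\mu$ be ergodic.*

*(a) If $\mu\{r=n-1\}>0$, then $\mu$ is hyperbolic and $\mu(\mathcal D)=0$.*

*(b) If (1) holds, then $\mu(\mathcal D)=0$.*

*Proof.* (a) Let $\lambda(v)$ be the minimum, over all $p$ above $v$, of the least eigenvalue of $U_p-S_p$. It is positive almost everywhere. Take a typical $v$, any $p$ above it, and $J\in L^u$. By (6) and the ergodic theorem, $Q(t)$ decays exponentially as $t\to-\infty$. We have $Q\ge\lambda|J|^2$, and $\lambda(\phi_tv)$ is bounded below along a sequence $t\to-\infty$. Hence $J\in E^+$. Thus $L^u=E^+$ for every $p$ above $v$, and symmetrically $L^s=E^-$.

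(b) Let $v$ be typical and let $p$ lie above it. The time reversal of (1) passes to limits, so $L^u\subset E^+\oplus E^0$. As $L^u$ is Lagrangian, it contains $E^+$. By (5), it also contains $G^s\cap G^u$.

Apply (6) to the Green bundles themselves. By the ergodic theorem, any $J\in G^u$ with $Q(0)>0$ grows exponentially. Hence $G^u\cap E^0\subset G^s$. By (2),
$$G^u=E^+\oplus(G^u\cap E^0)\subset L^u.$$
So $L^u=G^u$, and symmetrically $L^s=G^s$. ∎

**Lemma 4.3.** *Let $\Lambda$ be a compact invariant set on which $r\equiv k$. Suppose that $\mu(\mathcal D)=0$ for every measure $\mu$ on $\Lambda$. Then the following hold in $SX$.*

*(a) For $v\in\Lambda$, the set $W^u(v)$ is an injectively immersed $\mathbb R^k$. For small $\rho>0$, the closed leaf balls $W^u_\rho(v)$ are embedded discs that vary continuously in the $C^1$ topology with $v\in\Lambda$. Leaf distances tend to zero under the backward flow.*

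*(b) For $v\in\Lambda$, the map $w\mapsto w^+$ is injective on $W^u(v)$.*

*(c) The set $\{(v,w):v\in\Lambda,\ w\in W^u(v)\}$ is closed in $SX\times SX$.*

*Proof.* (a) Let $\hat\Lambda$ be the set of $p\in\mathcal P$ over $\Lambda$ with $\operatorname{rank}(U_p-S_p)\le k$. It is compact and invariant, it projects onto $\Lambda$, and the rank on it is exactly $k$. Thus $K=L^s\cap L^u$ is a continuous bundle over $\hat\Lambda$, and the positive eigenvalues of $U_p-S_p$ are at least some constant $2c>0$. Consider the continuous invariant flag
$$0\subset K\subset L^u\subset K^\omega\subset\mathcal J .$$

The form $Q$ is a continuous Euclidean metric on $L^u/K$. By (6), this quotient is uniformly expanded at rate at least $c$. Its dual $K^\omega/L^u$ is therefore uniformly contracted.

Any ergodic measure on $\hat\Lambda$ is carried by points above $SM\setminus\mathcal D$. There $K=G^s\cap G^u$, which lies in $E^0$ almost everywhere by (2). For a continuous linear cocycle over a compact system, the uniform growth rate is the supremum of the top exponents of ergodic measures [Sc]. So $K$ and its dual $\mathcal J/K^\omega$ have uniformly subexponential growth in both time directions.

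Let $D\phi_1$ act on the continuous sections of $\mathcal J\otimes\mathbb C$ over $\hat\Lambda$. Its spectrum is contained in the union of the spectra on the four quotients, and hence in
$$\{|z|\le e^{-c}\}\cup\{|z|=1\}\cup\{|z|\ge e^c\}.$$
As in Mather [Mat], the three spectral projections commute with multiplication by continuous functions, because their ranges are characterized by growth rates. They therefore define a continuous invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$. The outer bundles are uniformly contracted and expanded, and $E^c$ is uniformly subexponential in both directions. Counting exponents in the flag gives $\dim E^{uu}=k$. The splitting is determined by growth rates, so it descends to $\Lambda$.

The strong unstable manifold theorem [HPS] now applies at every rate $\lambda\in(0,c)$. It gives leaves tangent to $E^{uu}$ that are independent of $\lambda$ and have the properties in (a). They are characterized by $d(\phi_{-t}v,\phi_{-t}w)=O(e^{-\lambda t})$. Since $\lambda$ can be arbitrarily small, these leaves are the sets $W^u(v)$. For $k=0$ they are points.

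(b) Suppose that $w\ne w'$ in $W^u(v)$ have the same forward endpoint. The $\alpha$-limit set of $v$ in $SM$ supports an ergodic measure, so it contains a typical point $v_0\in\Lambda\setminus\mathcal D$. Choose $t_j\to\infty$ and $\gamma_j\in\Gamma$ such that $\gamma_j\phi_{-t_j}v$ tends to a lift of $v_0$.

By (a), a limit chord of $\gamma_j\phi_{-t_j}w$ and $\gamma_j\phi_{-t_j}w'$ lies in $E^{uu}(v_0)=E^+(v_0)$. By Lemma 4.1(a), it lies in $G^s(v_0)\oplus\mathbb R\mathcal X$. This contradicts (2).

(c) Let $(v_j,w_j)$ belong to the set and tend to $(v,w)$. Let $t_j\ge0$ be the first time at which $\phi_{-t}w_j\in W^u_\rho(\phi_{-t}v_j)$. If $(t_j)$ has a bounded subsequence, then $w\in W^u(v)$ by (a).

Otherwise $t_j\to\infty$, and the leaf distance at time $-t_j$ equals $\rho$. After translating by $\Gamma$ and passing to a subsequence, $(\phi_{-t_j}v_j,\phi_{-t_j}w_j)$ tends to a pair $(u,u')$ with $u\in\Lambda$ and $u'\in W^u(u)\setminus\{u\}$. The segments $c_{v_j}[-t_j,0]$ and $c_{w_j}[-t_j,0]$ have corresponding endpoints at bounded distance, so they fellow travel uniformly. Hence $u^+=u'^+$, contradicting (b). ∎

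## 5. The rank theorem

**Proposition 5.1.** *Assume (G). Then there is a periodic vector $v\notin\mathcal D$ with $r(v)=n-1$.*

*Proof.* Replace $\mathcal N$ first by $\bigcup_{t\in\mathbb Q}\phi_t\mathcal N$ and then by the union of the strips contained in that set. Now $\mathcal N$ is nonempty, open, invariant and saturated, and it still satisfies (G). Put
$$k=\max_{v\in\mathcal N}\ \min_{I(v)}r,\qquad O=\{v\in\mathcal N:r\ge k\text{ on }I(v)\},\qquad Z=\{r\le k\}.$$
The set $O$ is nonempty, open, invariant and saturated. The set $Z$ is closed and invariant, and **it meets every strip in $O$**. Lemma 4.3 applies to every compact invariant subset of $Z\cap O$.

Choose a periodic vector in $O$. It is not in $\mathcal D$, because its orbit carries an invariant measure. So it suffices to prove $k=n-1$. Suppose that $k<n-1$.

Lift the periodic vector to $v_a\in SX$. Let $a\in\Gamma$ translate its geodesic forward by $\ell>0$, write $a^\pm=v_a^\pm$, and take $o=\pi v_a$ as base point. The set $B=Z\cap I(v_a)\subset SX$ is compact and nonempty. The orbits through $B$ project to a compact invariant subset of $Z\cap O$.

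**Step 1. Finitely many directions that no single leaf reaches.**

For $\xi\in\partial X\setminus\{a^-\}$, let
$$B_\xi=\{v\in B:\ w^+=\xi\text{ for some }w\in W^u(v)\}.$$
The leaves $W^u(v)$ with $v\in B$ all lie in
$$H=\{w:w^-=a^-,\ b_{a^-}(\pi w)=b_{a^-}(o)\}.$$
The map $w\mapsto w^+$ from $H$ to $\partial X\setminus\{a^-\}$ is proper. Indeed, geodesics from $a^-$ to a compact subset of $\partial X\setminus\{a^-\}$ all meet a fixed ball, and $b_{a^-}$ has unit speed along them.

By Lemma 4.3(c), each $B_\xi$ is therefore closed, and the image of each leaf $W^u(v)$ is closed in $\partial X\setminus\{a^-\}$. By Lemma 4.3(a) and (b), this image is a countable union of embedded compact $k$-discs. Since $k<n-1$, invariance of domain and Baire's theorem show that it is a proper subset. It therefore misses a point of the dense set $\Gamma a^+\setminus\{a^-\}$.

Thus the compact sets $B_\xi$ with $\xi\in\Gamma a^+\setminus\{a^-\}$ have empty intersection. So there are distinct points $\xi_i=g_ia^+\neq a^-$, for $0\le i\le q$, with
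$$B_{\xi_0}\cap\dots\cap B_{\xi_q}=\emptyset.\tag{7}$$
We include $g_0=e$ among the $g_i$. Since $B_{a^+}=B$, we have $q\ge1$.

**Step 2. A system with $q+1$ symbols.**

Let $P_i$ be the path $(a^-,o]\cup[o,g_io]\cup[g_io,\xi_i)$. Since $\xi_i\neq a^-$, it is a $(1,C)$-quasi-geodesic for some $C$. For a large integer $N$, put $s_i=a^Ng_ia^N$. Then $d(o,s_io)=2N\ell+O(1)$.

For $\mathbf i\in\{0,\dots,q\}^{\mathbb Z}$, define $\sigma_m\in\Gamma$ by $\sigma_0=e$ and $\sigma_{m+1}=\sigma_ms_{i_m}$. Let $P(\mathbf i)$ be the broken geodesic through
$$\dots,\ \sigma_mo,\ \ \sigma_ma^No,\ \ \sigma_ma^Ng_{i_m}o,\ \ \sigma_{m+1}o,\ \dots$$
Every subpath of length at most $N\ell$ lies in a translate of some $P_i$. By the local-to-global principle, for large $N$ these paths are quasi-geodesics with constants independent of $N$ and $\mathbf i$.

Say that $w$ *follows* $\gamma P(\mathbf i)$, where $\gamma\in\Gamma$, if they have the same ordered endpoints. By the Morse lemma there is $R$, independent of $N$, with the following property. If $w$ follows $\gamma P(\mathbf i)$, then $c_w$ is within Hausdorff distance $R$ of this path, and there are times $t_m$ with
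$$d(c_w(t_m),\gamma\sigma_mo)\le R,\qquad |t_{m+1}-t_m-2N\ell|\le R.\tag{8}$$

Let $F_N\subset SM$ be the invariant set of vectors that follow some $\gamma P(\mathbf i)$. It is compact. To see this, note that the endpoints of $P(\mathbf i)$ depend continuously on $\mathbf i$. After translating and shifting indices, each vector of $F_N$ has a lift within bounded distance of $o$ that follows some $P(\mathbf i)$.

Suppose that $w_j\in F_{N_j}$ tends to $w$ and $N_j\to\infty$. After lifting, the corresponding paths meet a fixed ball, so they subconverge to a translate of some $P_i$. (The axis itself is $P_0$.) Hence $w^+\in\Gamma a^+$. The forward orbit of $w$ in $SM$ then accumulates on vectors bi-asymptotic to the axis, and these lie in $O$. Since $O$ is open and invariant, $w\in O$.

By compactness there is $N_1$ such that
$$F=\overline{\bigcup_{N\ge N_1}F_N}\subset O.$$
Put $\Lambda=Z\cap F$ and $\Lambda_N=Z\cap F_N$. Lemma 4.3 applies to $\Lambda$, which does not depend on $N$. Since $Z$ meets every strip in $O$, every path $P(\mathbf i)$ with $N\ge N_1$ is followed by a vector of $\Lambda_N$.

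**Step 3. A lower bound for the entropy.** We claim that for large $N$,
$$h_{\rm top}(\Lambda_N)\ge\frac{\log(q+1)}{2N\ell+R}.\tag{9}$$

If $i_j=i$, then the path $(\sigma_ja^N)^{-1}P(\mathbf i)$ contains
$$[a^{-N}o,o]\cup[o,g_io]\cup[g_io,g_ia^No].\tag{10}$$
As $N\to\infty$, uniform quasi-geodesics containing (10) accumulate at infinity only at $a^-$ and $\xi_i$. For $i'\ne i$, the points $g_{i'}a^No$ tend to $\xi_{i'}\notin\{a^-,\xi_i\}$. So for large $N$ they are at distance greater than $2R+1$ from all these paths.

Extend each word $(i_0,\dots,i_{m-1})$ to a sequence $\mathbf i$, and choose $w\in\Lambda_N$ following $P(\mathbf i)$ with $t_0=0$. Apply the preceding paragraph at the first place where two words differ. By (8), the two geodesics are more than $1$ apart in $X$ at some time in $[0,m(2N\ell+R)]$.

Fix $0<\delta<\min(1,\operatorname{inj}M)$. A proportion of these $(q+1)^m$ vectors, bounded below independently of $m$, have foot points in one set of diameter less than $\delta$. Any two of their geodesics are at distance exactly $\delta$ at some time in the interval, both in $X$ and in $M$. This gives separated sets that prove (9).

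**Step 4. Each unstable leaf omits a symbol.** We claim that for large $N$ there are no vectors $w_0,\dots,w_q\in\Lambda_N$ on a common unstable leaf in $SX$ such that each $w_i$ follows one of our paths containing (10).

Suppose that such vectors exist for arbitrarily large $N$. Flow them by a common time so that $d(\pi w_0,o)\le R$. They lie on a common unstable horosphere, and each of their geodesics passes within $R$ of $o$. Hence $d(\pi w_i,o)\le3R$ for every $i$.

Let $N\to\infty$ along a subsequence. We obtain limits $\bar w_i\in\Lambda$ with endpoints $(a^-,\xi_i)$. By Lemma 4.3(c) for $\Lambda$, they all lie in $W^u(\bar w_0)$. Since $\xi_0=a^+$, some $\phi_t\bar w_0$ belongs to $B$. It then belongs to every $B_{\xi_i}$, contradicting (7).

**Step 5. An upper bound for the entropy.** Fix a large $N$. Let $A\subset SX$ be bounded and contained in $\Lambda_N$ and in one unstable leaf. After shifting indices, each $w\in A$ follows a path $\gamma P(\mathbf i)$ with $t_0\le0<t_1$. Here $\gamma$ ranges over a finite set that depends only on $A$ and $N$.

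Fix $\gamma$ and a word $(i_0,\dots,i_{m-1})$. Translate by $(\gamma\sigma_ma^N)^{-1}$ and apply Step 4. It shows that at most $q$ values of $i_m$ occur among the vectors of $A$ with these data. So at most $q^m$ words of length $m$ occur for each $\gamma$.

By (8), for $t\ge0$ the point $c_w(t)$ is within bounded distance of some $\gamma\sigma_mo$ with $0\le m\le1+t/(2N\ell-R)$. Therefore
$$n_t(A)\le C_{A,N}\,(1+t)\,q^{\,t/(2N\ell-R)}.$$
Proposition 3.2(b) and the variational principle give
$$h_{\rm top}(\Lambda_N)\le\frac{\log q}{2N\ell-R}.$$
Since $q$ and $R$ do not depend on $N$, this contradicts (9) for large $N$. Hence $k=n-1$. ∎

## 6. Proof of Theorem B

We use the following known results.

* The exponential growth rate of $\Gamma o$ equals $h$ [FM].
* The map $\mu\mapsto h_\mu$ is upper semicontinuous, so an MME exists [N]. Almost every ergodic component of an MME is an MME.
* We have $\#\{\gamma:d(o,\gamma o)\le t\}\le Ce^{ht}$, and $\nu$ has full support. Let $\operatorname{Sh}(\gamma)$ be the set of endpoints of rays from $o$ that meet the ball of a fixed large radius about $\gamma o$. Then $\nu(\operatorname{Sh}(\gamma))\asymp e^{-hd(o,\gamma o)}$ [Co].
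* The diagonal action of $\Gamma$ is ergodic for $\nu\otimes\nu$ [BF].

The next proof adapts the counting argument of Bowen [Bo] and Knieper [K1].

**Lemma 6.1.** *Let $\mu$ be an ergodic MME and let $E\subset SM$ be a Borel set with $\mu(E)=1$. Then the set $\partial E$ of endpoint pairs of lifts of vectors of $E$ has full $\nu\otimes\nu$-measure.*

*Proof.* The set $\partial E$ is $\Gamma$-invariant and analytic, hence measurable. If it does not have full measure, it is null. Choose a compact set $E'\subset SX$ consisting of lifts $\tilde v$ of vectors of $E$, whose projection has $\mu$-measure at least $\frac12$. Its endpoint pairs form a compact null set $\Sigma$.

Let $\beta_T=\phi_T\alpha_T\vee\alpha_T$. This is the partition by the value of $(\gamma_{-T},\gamma_T)$, and it has at most $Ce^{2hT}$ atoms, where we take $C\ge1$. By Proposition 3.2(a), there are arbitrarily large $T$ with
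$$H_\mu(\beta_T)\ge2h_\mu(\phi_T,\alpha_T)=2hT.$$

Let $m_T$ be the number of atoms meeting the projection of $E'$. Associate to each of them the product $\operatorname{Sh}(\gamma_{-T})\times\operatorname{Sh}(\gamma_T)$. These products meet $\Sigma$, and their diameters tend to zero uniformly. Since $d(o,\gamma_{\pm T}o)=T+O(1)$, they have bounded overlap and measure at least a constant times $e^{-2hT}$. As $\Sigma$ is compact and null, $m_Te^{-2hT}\to0$.

These atoms have total $\mu$-measure $\theta_T\ge\frac12$. For large $T$,
$$\begin{aligned}H_\mu(\beta_T)&\le\log2+\theta_T\log m_T+(1-\theta_T)\log(Ce^{2hT})\\&\le2hT+\log(2C)+\tfrac12\log(m_Te^{-2hT})<2hT.\end{aligned}$$
This is a contradiction. ∎

*Proof of Theorem B.* Suppose that $(\nu\otimes\nu)(\mathcal E)>0$. Let $\mu_1$ and $\mu_2$ be ergodic MMEs, with sets of generic vectors $E_1$ and $E_2$. By Lemma 6.1, some pair lies in $\partial E_1\cap\partial E_2\cap\mathcal E$. The unique geodesic joining this pair is generic for both measures. So $\mu_1=\mu_2$, and there is a unique MME $\mu$.

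If $\mu(\mathcal R_0)=0$, then Lemma 6.1 applied to $SM\setminus\mathcal R_0$ would make $\mathcal E$ null. Hence $\mu(\mathcal R_0)=1$.

Let $\mathcal V$ be an open neighbourhood of $v\in\mathcal R_0$. Every geodesic with endpoints sufficiently close to those of $\tilde v$ passes through $\mathcal V$. If $\mu(\mathcal V)=0$, then Lemma 6.1 applied to $SM\setminus\bigcup_t\phi_t\mathcal V$ contradicts the full support of $\nu$. Thus $\operatorname{supp}\mu=\overline{\mathcal R_0}$.

It remains to check the two sufficient conditions. If some MME gives positive measure to $\mathcal R_0$, then some ergodic MME gives it full measure, and $\mathcal E=\partial\mathcal R_0$ has full measure by Lemma 6.1. If $v$ is an interior point of $\mathcal R_0$, then all geodesics with endpoints near those of $\tilde v$ pass through $\mathcal R_0$. So $\mathcal E$ contains a nonempty open set and has positive measure. ∎

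## 7. Proof of Theorem A

Assume (G). Proposition 5.1 gives a vector $v$ at which the Green bundles are continuous and transverse. By Lemma 4.1(b), it belongs to the open invariant set
$$\mathcal R=\operatorname{int}\mathcal R_0\cap\{r=n-1\}.$$
This set is dense by topological transitivity, and $G^s\cap G^u=0$ on it. Periodic vectors are dense in $\mathcal R$ by §2.1, and they are hyperbolic by Lemma 4.2(a). This proves assertion 1.

By Theorem B, there is a unique MME $\mu$, and its support is $\overline{\mathcal R_0}=SM$. Hence $\mu(\mathcal R)>0$, and $\mu$ is hyperbolic by Lemma 4.2(a). This proves assertion 3.

The set $SM\setminus\mathcal R$ is compact and invariant. If its entropy were $h$, then the variational principle and upper semicontinuity would give an MME supported on it. This contradicts assertion 3. Every measure with $\mu(\mathcal R_0)=0$ is supported on $SM\setminus\mathcal R$, so assertion 2 follows.

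Conversely, suppose that the Green bundles are continuous and transverse at some $v$. Then $I(v)=\{v\}$ by Lemma 4.1(b), so the open set $\mathcal N=\{r=n-1\}$ contains a strip. By Lemma 4.2(a) and ergodic decomposition, $\mathcal N\cap\mathcal D$ is null for every invariant measure. Thus (G) holds. ∎
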